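\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of Well-Posedness for Multi-Dimensional Super-Linear
Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

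\begin{abstract}
This paper gives short, self-contained proofs of the well-posedness theorems of
Fan, Wang and Yong for multi-dimensional backward stochastic Volterra integral
equations (BSVIEs) with generators super-linear in $Z$. Both of their settings are
covered at full strength: (i) bounded free terms, with a diagonally strictly
quadratic generator or a mixed linear and quadratic one; (ii) unbounded free terms
with exponential moments, with a diagonal generator satisfying an extended
convexity condition. We prove (i) by the method of continuity and deduce (ii) by
truncation. The proofs use no existence theorem for nonlinear backward equations,
no change of measure and no John--Nirenberg inequality.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification.} 60H20, 45D05.

\section{Introduction}

Fix $T>0$ and a one-dimensional Brownian motion $W$ on a complete probability
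space $(\Omega,\cF,\mathbb P)$. Write $\{\cF_t\}_{t\ge0}$ for its augmented
filtration and $\E_\tau=\E[\,\cdot\,|\cF_\tau]$. We study the $\R^n$-valued
{\it backward stochastic Volterra integral equation} (BSVIE)
\begin{equation}\label{BSVIE}
Y(t)=\psi(t)+\int_t^Tg(t,s,Y(s),Z(t,s))\,ds-\int_t^TZ(t,s)\,dW(s),\qquad t\in[0,T],
\end{equation}
with {\it free term} $\psi$ and {\it generator} $g$. If these do not depend on $t$,
the equation becomes a {\it backward stochastic differential equation} (BSDE).

Pardoux--Peng \cite{PP} solved Lipschitz BSDEs. Scalar quadratic BSDEs were solved
by Kobylanski \cite{Ko} for bounded data and by Briand--Hu \cite{BH06,BH08} for
unbounded data; see \cite{Te,BE} for other approaches to bounded data, and
\cite{FHT20,FH} for non-convex and sub-quadratic generators. Quadratic systems may
have no solution \cite{FR}. Positive results under structural conditions are due,
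among others, to Hu--Tang \cite{HT}, Xing--\v Zitkovi\'c \cite{XZ},
Jackson--\v Zitkovi\'c \cite{JZ} and Fan--Hu--Tang \cite{FHT23,FHT25,FHT26}.

For Lipschitz BSVIEs we refer to Lin \cite{Lin} and Yong \cite{Y08}. Quadratic
BSVIEs were treated by Wang--Sun--Yong \cite{WSY} in dimension one and by
Hern\'andez \cite{He} for small data. Fan--Wang--Yong \cite{FWY} then proved
well-posedness for systems with large data. Theirs is the only proof of these
results known to us. It freezes $Y$, solves a quadratic or sub-quadratic BSDE for
each $t$ by the theorems of \cite{FHT23,FHT20,FH}, and runs a further iteration in
$Y$. We prove the same results directly, as follows.

\medskip

(i) For bounded free terms (Theorems \ref{th:strict} and \ref{th:mixed}, which
contain \cite[Theorems 3.2 and 3.8]{FWY}), we take the drift as the unknown and
deform the generator from $0$ to $g$. This needs an a priori bound and a stability
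estimate. They come from It\^o's formula for an exponential and for a logarithm,
respectively.

\medskip

(ii) For unbounded free terms (Theorem \ref{th:unbounded}, which contains
\cite[Theorem 4.2]{FWY}), we truncate the data so that (i) applies. A single
estimate then gives uniform bounds, convergence and uniqueness.

\medskip

From stochastic analysis we quote only the It\^o and Tanaka formulas, the
martingale representation theorem and Doob's inequality. Several of the devices we
combine are known, and Remarks \ref{rem:tools}, \ref{rem:bounded} and
\ref{rem:unbounded} give their sources.

Section 2 contains the notation and two lemmas. Bounded free terms are treated in
Section 3 and unbounded ones in Section 4. Section 5 concludes.

\section{Preliminaries}

\subsection{Some spaces}

A {\it field} is a jointly measurable map $u(t,s,\omega)$, $0\le t\le s\le T$, such
that $u(t,\cdot)$ is progressively measurable on $[t,T]$. Fields equal almost
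everywhere are identified. Statements involving the parameter $t$ are meant for
a.e.\ $t$, almost surely. Throughout, $\psi$ is
$\mathcal B[0,T]\otimes\cF_T$-measurable, $g$ is measurable, and
$g(\cdot,\cdot,y,z)$ is a field for each $y,z\in\R^n$. We often omit the arguments
$(t,s)$. An {\it adapted solution} is a progressively measurable process $Y$ and a
field $Z$ satisfying \eqref{BSVIE}. The letter $K$ denotes a constant whose value
may change.

For a progressively measurable process $f$ on an interval $[r,T]$, put
\[
\|f\|_{\cD}=\sup_\tau\Big\|\E_\tau\int_\tau^T|f(s)|\,ds\Big\|_\infty,\qquad
\|f\|_{\BMO}=\big\||f|^2\big\|_{\cD}^{1/2},
\]
where $\tau$ runs over the stopping times with values in $[r,T]$. For a field $u$,
these norms and the norm $\|\cdot\|_\infty$ are the essential suprema over $t$ of
the corresponding norms of $u(t,\cdot)$ on $[t,T]$. Let $\cD$ and $\BMO$ be the
spaces of $\R^n$-valued fields of finite norm, and $L^\infty_{\mathbb F}$ the space
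of bounded progressively measurable $\R^n$-valued processes. By monotone
convergence, absolutely convergent series converge in $\cD$, so $\cD$ is a Banach
space. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\big\||f|\,|h|\big\|_{\cD}\le\|f\|_{\BMO}\|h\|_{\BMO}.
\end{equation}
We also need Garsia's inequality: for $f\ge0$, a random variable $\Theta\ge0$ and
$q\ge2$,
\begin{equation}\label{Garsia}
\E_\tau\int_\tau^Tf\,ds\le\E_\tau\Theta\ \text{ for all }\tau
\quad\Longrightarrow\quad\Big\|\int_r^Tf\,ds\Big\|_q\le q\|\Theta\|_q.
\end{equation}
To see this, we may assume that $f$ is bounded. With $A(s)=\int_r^sf$,
\[
\E A(T)^q=q\,\E\int_r^T\big(A(T)-A(s)\big)\,d\big(A(s)^{q-1}\big)
\le q\,\E\big[\Theta A(T)^{q-1}\big],
\]
and H\"older's inequality applies.

\subsection{Equations with a given drift}

Given $\psi$ and a field $u$, consider
\begin{equation}\label{linear}
Y(t)=\psi(t)+\int_t^Tu(t,s)\,ds-\int_t^TZ(t,s)\,dW(s).
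\end{equation}
To a solution we attach the continuous adapted processes
\begin{equation}\label{eta}
\eta(t,r)=Y(t)-\int_t^ru(t,s)\,ds+\int_t^rZ(t,s)\,dW(s),\qquad r\in[t,T],
\end{equation}
so that $\eta(t,t)=Y(t)$ and $\eta(t,T)=\psi(t)$.

Every square integrable, $\mathcal B[0,T]\otimes\cF_T$-measurable $\xi$ can be
written uniquely as $\xi(t)=Y(t)+\int_t^TZ(t,s)\,dW(s)$, with $Y$ progressively
measurable, $Z$ a field, and both square integrable. For finite sums
$\sum_jI_{A_j}(t)\xi_j$ this is the martingale representation theorem, and the
general case follows by density and the It\^o isometry.

Let $\psi$ be bounded and $u\in\cD$. By \eqref{Garsia}, we may take
$\xi(t)=\psi(t)+\int_t^Tu\,ds$. Hence \eqref{linear} has a unique square integrable
solution $(Y^u,Z^u)$, and the attached process is
$\eta^u(t,r)=\E_r[\psi(t)+\int_r^Tu\,ds]$. This identity and It\^o's formula for
$|\eta^u(t,\cdot)|^2$ give
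\begin{equation}\label{basic}
\|Y^u\|_\infty\le\|\eta^u\|_\infty\le\|\psi\|_\infty+\|u\|_{\cD},\qquad
\|Z^u\|_{\BMO}^2\le\|\psi\|_\infty^2+2\|\eta^u\|_\infty\|u\|_{\cD}.
\end{equation}
By linearity in $(\psi,u)$, the map $u\mapsto(Y^u,Z^u)$ is therefore Lipschitz from
$\cD$ to $L^\infty_{\mathbb F}\times\BMO$.

\subsection{Two lemmas}

The first lemma is a form of the method of continuity that needs neither
differentiability nor compactness.

\begin{lemma}\label{lem:cont}
Let $X$ be a Banach space and let $G:X\to X$ be Lipschitz on bounded sets. Put
$F_\theta=\mathrm{id}-\theta G$ for $\theta\in[0,1]$. Suppose that

{\rm(a)} there is an $R$ such that every zero of every $F_\theta$ has norm at most $R$;

{\rm(b)} for each ball $B$ there is a $K$ such that
$\|u-\wt u\|\le K\|F_\theta(u)-F_\theta(\wt u)\|$ for all $u,\wt u\in B$ and
$\theta\in[0,1]$.

\noindent Then $G$ has exactly one fixed point.
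\end{lemma}

\begin{proof}
Uniqueness follows from (b). Let $B$ be the open ball of radius $R+1$ about $0$,
and let $L>0$ bound both the norm and the Lipschitz constant of $G$ on $B$. By (b),
$H_\theta=G\circ(F_\theta|_B)^{-1}$ is well defined on $F_\theta(B)$, bounded by
$L$, and $KL$-Lipschitz. Moreover,
\begin{equation}\label{factor}
F_{\theta+h}=(\mathrm{id}-hH_\theta)\circ F_\theta\quad\text{on }B.
\end{equation}
If $H$ is $\frac12$-Lipschitz on an open set, then $\mathrm{id}-H$ has open image.
Indeed, for $y$ near $x_0-H(x_0)$, the map $x\mapsto y+H(x)$ is a contraction of a
small closed ball about $x_0$ into itself. Starting from $F_0(B)=B$ and using
\eqref{factor} in steps $h\le1/(2KL)$, we find that every $F_\theta(B)$ is open.

The set $J=\{\theta\in[0,1]:0\in F_\theta(B)\}$ contains $0$. If $\theta\in J$, then
$F_\theta(B)$ contains a closed ball about $0$. For small $|h|$, the map $hH_\theta$
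is a contraction of this ball into itself, so $F_{\theta+h}$ has a zero in $B$ by
\eqref{factor}. Thus $J$ is open in $[0,1]$. By (b), the zeros $u_\theta$,
$\theta\in J$, satisfy $\|u_\theta-u_{\theta'}\|\le KL|\theta-\theta'|$. Together
with (a), this shows that $J$ is closed. Hence $1\in J$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $V$ be a bounded real It\^o process on $[r,T]$ with $dV=-f\,ds+\sigma\,dW$, and
let $b,\ell\ge0$ be progressively measurable.

{\rm(i)} If $f\le\ell+c\sigma^2$ and $\int_r^T\ell\,ds\le L$ for constants
$c,L\ge0$, then
\[
V\le\|V(T)\|_\infty+L,\qquad\|\sigma\|_{\BMO}\le e^{(c+1)(2\|V\|_\infty+L)}.
\]

{\rm(ii)} If $V(T)=0$ and $|f|\le b|\sigma|+\ell$, with $\|b\|_{\BMO}$ and
$\|\ell\|_{\cD}$ finite, then
\[
\|V\|_\infty\le e^{1+\|b\|_{\BMO}^2/2}\,\|\ell\|_{\cD}.
\]
\end{lemma}

\begin{proof}
In both parts It\^o's formula is applied to a bounded process, so localization
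removes the stochastic integral.

(i) With $\mu=2c+2$ and $X=V+\int_r^\cdot\ell\,ds$, we have
$de^{\mu X}\ge\mu e^{\mu X}(\sigma^2ds+\sigma\,dW)$. Hence
\[
e^{\mu X(\tau)}+\mu\,\E_\tau\int_\tau^Te^{\mu X}\sigma^2\,ds
\le e^{\mu(\|V(T)\|_\infty+L)}.
\]
Both claims follow, since $X\ge V\ge-\|V\|_\infty$.

(ii) Changing the sign of $V$ if necessary, assume that $a=\|V\|_\infty$ is the
essential supremum of $V$. Take $\eps>\|\ell\|_{\cD}$ and put $H=a+\eps-V\ge\eps$.
Then
\[
d\log H=\Big(\frac fH-\frac{\sigma^2}{2H^2}\Big)ds-\frac\sigma H\,dW
\le\Big(\frac{b^2}2+\frac\ell\eps\Big)ds-\frac\sigma H\,dW.
\]
Thus $\log(a+\eps)\le\log H(s)+\frac12\|b\|_{\BMO}^2+1$ for all $s$. The essential
infimum of $H$ is $\eps$, so $a\le\eps e^{1+\|b\|_{\BMO}^2/2}$. Let
$\eps\downarrow\|\ell\|_{\cD}$.
\end{proof}

\begin{remark}\label{rem:tools}
The method of continuity is classical. It was used for forward-backward equations
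in \cite{HP,Y97}, and Tevzadze \cite{Te} solved scalar quadratic BSDEs by a finite
chain of small perturbations. The norm $\|\cdot\|_{\cD}$ is the
$\mathrm{bmo}^{1/2}$ norm of \cite{JZ}. Estimates of the form \eqref{basic} and
Lemma \ref{lem:scalar}(ii) appear there, the latter by a change of measure. The
exponential in (i) is standard \cite{Ko}. The logarithm in (ii) is Moser's device
from elliptic theory; compare the proof of \cite[Theorem 8.16]{GT}.
\end{remark}

\section{BSVIEs with Bounded Free Terms}

\subsection{The diagonally strictly quadratic case}

{\bf(H3.1)} There are a field $\alpha\ge0$ with
$\esssup_t\|\int_t^T\alpha(t,s)\,ds\|_\infty<\infty$, a nondecreasing function
$\phi:[0,\infty)\to[0,\infty)$, and constants $\beta\ge\gamma>0$, $\delta\in[0,1)$
such that, for all $i$ and all values of the arguments,
\begin{equation}\label{growth}
\gamma|z^i|^2-h^i\le g^i(y,z)\le\beta|z^i|^2+h^i,\qquad
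h^i=\alpha+\beta\Big(|y|+\sum_{j\ne i}|z^j|^{1+\delta}\Big),
\end{equation}
and, with $\rho=1+\sqrt\alpha+|z|+|\bar z|$,
\begin{equation}\label{lip}
|g^i(y,z)-g^i(\bar y,\bar z)|\le\phi(|y|\vee|\bar y|)
\Big[\rho\big(|y-\bar y|+|z^i-\bar z^i|\big)+\rho^\delta|z-\bar z|\Big].
\end{equation}

Hypothesis (H3.1) of \cite{FWY} implies this one, with $3n\phi$ in place of $\phi$.
We have added the term $\sqrt\alpha$ for use in Section 4. We have also dropped the
requirement $\phi(0)=0$, which, read literally, would force $g(t,s,0,\cdot)$ to be
constant.

Fix a bounded $\psi$. We have $|g^i(0,0)|\le\alpha$. By \eqref{lip} and \eqref{CS},
the map $(Y,Z)\mapsto g(t,s,Y(s),Z(t,s))$ therefore sends
$L^\infty_{\mathbb F}\times\BMO$ into $\cD$ and is Lipschitz on bounded sets. Hence
\[
G:\cD\to\cD,\qquad G(u)(t,s)=g(t,s,Y^u(s),Z^u(t,s)),
\]
is Lipschitz on bounded sets. The solutions of \eqref{BSVIE} in
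$L^\infty_{\mathbb F}\times\BMO$ are exactly the pairs $(Y^u,Z^u)$ with $u=G(u)$.
The next two propositions verify the hypotheses of Lemma \ref{lem:cont}.

\begin{proposition}\label{pro:apriori}
Under {\rm(H3.1)}, the solutions $u\in\cD$ of $u=\theta G(u)$ are bounded in $\cD$,
uniformly in $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
Put $\kappa=\gamma/(4n\beta)\le1/(4n)$ and define linear forms on $\R^n$ by
\[
L_0x=-\kappa\sum_{j=1}^nx^j,\qquad L_ix=x^i+L_0x\quad(1\le i\le n).
\]
They satisfy $(\kappa^{-1}-n)L_0+L_1+\dots+L_n=0$, a relation with positive
coefficients. So if all $L_ix\le0$, then all $L_ix=0$, and $x=0$. By compactness of
the unit sphere,
\begin{equation}\label{span}
|x|\le K\max_{0\le i\le n}L_ix,\qquad x\in\R^n.
\end{equation}
Let $h=\max_jh^j$. The lower bound in \eqref{growth} gives
$L_0g\le h-\kappa\gamma|z|^2$. For $i\ge1$,
\[
g^i\le h+\beta|L_iz-L_0z|^2\le h+2\beta|L_iz|^2+\tfrac12\kappa\gamma|z|^2,
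\]
because $|L_0z|^2\le n\kappa^2|z|^2$. Since $1+\delta<2$, it follows that
\begin{equation}\label{AB}
L_ig(y,z)\le2h-\tfrac12\kappa\gamma|z|^2+2\beta|L_iz|^2
\le K(1+\alpha+|y|)+2\beta|L_iz|^2,\qquad0\le i\le n.
\end{equation}
The last expression is nonnegative, so it also bounds $\theta L_ig$.

Let $u=\theta G(u)$ and omit the superscript $u$. Lemma \ref{lem:scalar}(i) for
$V=L_i\eta(t,\cdot)$, together with \eqref{span}, yields
\begin{equation}\label{gronwall}
\|Y(t)\|_\infty\le\|\eta(t,\cdot)\|_\infty\le K\Lambda(t),\qquad
\Lambda(t):=1+\int_t^T\|Y(s)\|_\infty\,ds.
\end{equation}
By Gronwall's inequality, $\|\eta\|_\infty\le K$. The second estimate in
Lemma \ref{lem:scalar}(i) and \eqref{span} now give $\|Z\|_{\BMO}\le K$. Hence
$\|u\|_{\cD}\le\|g(Y,Z)\|_{\cD}\le K$.
\end{proof}

\begin{proposition}\label{pro:stab}
Assume \eqref{lip} and $|g^i(0,0)|\le\alpha$, with $\alpha,\phi,\delta$ as in
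{\rm(H3.1)}. Then $G$ satisfies condition {\rm(b)} of Lemma \ref{lem:cont}.
\end{proposition}

\begin{proof}
Let $u,\wt u$ lie in a ball $B$ of $\cD$, and put $v=F_\theta(u)-F_\theta(\wt u)$.
Write $\Delta u=u-\wt u$, $\Delta Y=Y^u-Y^{\wt u}$, and so on. For $k\ge1$, to be
chosen, set
\[
D=\|e^{ks}\Delta\eta(t,s)\|_\infty+e^{kT}\|v\|_{\cD}<\infty.
\]
In particular $|\Delta Y(s)|\le De^{-ks}$. Below, $K$ depends on $B$ and the data,
but not on $k$ or $\theta$. By \eqref{basic}, $Y^u$ and $Y^{\wt u}$ are bounded by
$K$, and $\rho=1+\sqrt\alpha+|Z^u|+|Z^{\wt u}|$ satisfies $\|\rho\|_{\BMO}\le K$.
Since $\Delta u=v+\theta(G(u)-G(\wt u))$, condition \eqref{lip} gives
\begin{equation}\label{du}
|\Delta u^i|\le K\rho|\Delta Z^i|+\ell,\qquad
\ell:=|v|+K\big(De^{-ks}\rho+\rho^\delta|\Delta Z|\big).
\end{equation}
From \eqref{du} and \eqref{CS}, and from It\^o's formula for
$|e^{ks}\Delta\eta(t,s)|^2$ with $\Delta\eta(t,T)=0$, we get respectively
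\[
\|e^{ks}\Delta u\|_{\cD}\le K\big(D+\|e^{ks}\Delta Z\|_{\BMO}\big),\qquad
\|e^{ks}\Delta Z\|_{\BMO}^2\le2D\|e^{ks}\Delta u\|_{\cD}.
\]
Consequently,
\begin{equation}\label{byD}
\|e^{ks}\Delta u\|_{\cD}+\|e^{ks}\Delta Z\|_{\BMO}\le KD.
\end{equation}

It remains to bound $D$. Fix $t\le r$ and take norms on $[r,T]$. Since $\rho\ge1$,
H\"older's inequality gives
\[
\|e^{-ks}\|_{\BMO}\le\|e^{-ks}\rho(t,s)^\delta\|_{\BMO}
\le\Big(\int_r^Te^{-\frac{2ks}{1-\delta}}ds\Big)^{\frac{1-\delta}2}
\|\rho(t,\cdot)\|_{\BMO}^\delta\le Ke^{-kr}k^{-\frac{1-\delta}2}.
\]
Apply Lemma \ref{lem:scalar}(ii) to each $\Delta\eta^i(t,\cdot)$ on $[r,T]$, and
estimate $\ell$ by \eqref{CS}, \eqref{byD} and the last display. The result is
\[
|\Delta\eta(t,r)|\le K\|\ell(t,\cdot)\|_{\cD}
\le K\|v\|_{\cD}+KDe^{-kr}k^{-\frac{1-\delta}2}.
\]
Hence $D\le Ke^{kT}\|v\|_{\cD}+Kk^{-(1-\delta)/2}D$. Fix $k$ so large that the last
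term is at most $D/2$. Then \eqref{byD} gives
$\|\Delta u\|_{\cD}\le Ke^{kT}\|v\|_{\cD}$.
\end{proof}

\begin{theorem}\label{th:strict}
Under {\rm(H3.1)}, for every bounded $\psi$, equation \eqref{BSVIE} has exactly one
adapted solution $(Y,Z)\in L^\infty_{\mathbb F}\times\BMO$.
\end{theorem}

\begin{proof}
By Propositions \ref{pro:apriori} and \ref{pro:stab} and Lemma \ref{lem:cont}, $G$
has exactly one fixed point.
\end{proof}

\begin{remark}\label{rem:bounded}
(i) The proof in \cite{FWY} starts from the global existence theorem for systems of
BSDEs \cite[Theorem 2.5]{FHT23}. That theorem rests on the scalar quadratic theory,
a local fixed point argument, a global estimate and the pasting of local solutions.
In \cite{FWY} it is followed by exponential moment estimates for $\int|Z|^2ds$ and
a second fixed point argument under changes of measure. The two lemmas and two
propositions above replace this whole chain.

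(ii) Inequality \eqref{AB} says that \eqref{growth} implies a version of the
condition (AB) of Xing--\v Zitkovi\'c \cite{XZ}, from whom we take the use of
positively spanning families. Jackson--\v Zitkovi\'c \cite{JZ} combine (AB) with
linear estimates to solve triangular systems of BSDEs, under an additional
Malliavin regularity assumption. Exponential weights like those in
Proposition \ref{pro:stab} are also used in \cite{FWY}.
\end{remark}

\subsection{The mixed linear and quadratic case}

{\bf(H3.2)} This is (H3.1) with the following in place of \eqref{growth}: for some
$n_0\in\{0,\dots,n\}$,
\[
|g^i(y,z)|\le\alpha+\beta\big(|y|+|z^i|^2\big)\quad(i\le n_0),\qquad
|g^i(y,z)|\le\alpha+\beta\Big(|y|+\sum_{j>n_0}|z^j|\Big)\quad(i>n_0).
\]
It is implied by hypothesis (H3.3) of \cite{FWY}.

\begin{theorem}\label{th:mixed}
Under {\rm(H3.2)}, for every bounded $\psi$, equation \eqref{BSVIE} has exactly one
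adapted solution $(Y,Z)\in L^\infty_{\mathbb F}\times\BMO$.
\end{theorem}

\begin{proof}
Only the a priori bound needs a new proof. Let $u=\theta G(u)$ and
$\ell=\alpha+\beta|Y|$, so that $\int_t^T\ell\,ds\le K\Lambda(t)$. For $i\le n_0$,
Lemma \ref{lem:scalar}(i) applied to $\pm\eta^i(t,\cdot)$ gives
$\|\eta^i(t,\cdot)\|_\infty\le K\Lambda(t)$. Let $P$ be the projection onto the
other coordinates. Then $|Pu|\le n\ell+n\beta|PZ|$, so with $c=2n^2\beta^2$,
\[
2|P\eta|\,|Pu|\le2n|P\eta|\ell+c|P\eta|^2+\tfrac12|PZ|^2.
\]
It\^o's formula for $e^{cs}|P\eta(t,s)|^2$ therefore yields
\begin{equation}\label{block}
|P\eta(t,\tau)|^2+\tfrac12\E_\tau\int_\tau^T|PZ|^2ds
\le K\big(1+\|P\eta(t,\cdot)\|_\infty\Lambda(t)\big).
\end{equation}
Thus $\|P\eta(t,\cdot)\|_\infty\le K\Lambda(t)$. So \eqref{gronwall} holds, and
$\|\eta\|_\infty\le K$ by Gronwall's inequality. Lemma \ref{lem:scalar}(i) and
\eqref{block} now bound $\|Z\|_{\BMO}$, and hence $\|u\|_{\cD}$.
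\end{proof}

\section{BSVIEs with Unbounded Free Terms}

In this section $\delta\in(0,1]$ and $\lambda=2\delta/(1+\delta)\in(0,1]$. Let $\cE$
be the vector space of random variables $\xi$ such that
$\E\exp(p|\xi|^\lambda)<\infty$ for all $p\ge1$. For a process $X$ on $[0,T]$, write
$X^*=\esssup_t|X(t)|$, taken path by path.

\medskip

\noindent{\bf(H4.1)} Each $g^i$ depends on $z$ only through $z^i$. There are a
constant $\beta>0$ and a field $\alpha\ge0$ with
$A:=\esssup_t\int_t^T\alpha(t,s)\,ds\in\cE$ such that, for all $i$, all
$y,\bar y\in\R^n$, $x,\bar x\in\R$ and $\eps\in(0,1)$,
\begin{gather}
|g^i(y,x)|\le\alpha+\beta\big(|y|+|x|^{1+\delta}\big),\qquad
|g^i(y,x)-g^i(\bar y,x)|\le\beta|y-\bar y|,\label{growth4}\\
g^i\big(y,\eps x+(1-\eps)\bar x\big)-(1-\eps)g^i(y,\bar x)
\le\eps\big[\alpha+\beta\big(|y|+|x|^{1+\delta}\big)\big].\label{convex}
\end{gather}

This is implied by hypothesis (H4.1) of \cite{FWY}, where $\theta=1-\eps$. Replacing
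$\alpha$ by $\alpha+1$, we assume that $\alpha\ge1$. Define
\[
\Phi(x)=\int_0^x\exp\Big(\frac{2\beta+2}\lambda\,r^\lambda\Big)dr,\qquad x\ge0.
\]
Then $\Phi$ is increasing and convex, $\Phi(0)=0$, $\Phi(x)\ge x$, and for $x>0$,
\begin{equation}\label{Phi}
\Phi'(x)\ge x,\qquad\Phi''(x)=(2\beta+2)x^{\lambda-1}\Phi'(x).
\end{equation}
For $x\ge1$ we have $\Phi'(x-1)\le\Phi(x)\le\Phi'(x)^2$. Hence $\xi\in\cE$ if and
only if $\|\Phi(|\xi|)\|_q<\infty$ for all $q\ge2$.

\begin{lemma}\label{lem:Phi}
Let $dV=-f\,ds+\sigma\,dW$ on $[t,T]$, with $V$ real and
$f\le\ell+\beta|\sigma|^{1+\delta}$ for a progressively measurable $\ell\ge0$. If
$\sup_s|V(s)|$ and $\int_t^T\ell\,ds$ belong to $\cE$, then for all stopping times
$\tau\in[t,T]$,
\[
\Phi\big(V(\tau)^+\big)+\E_\tau\int_\tau^TI_{(V\ge0)}\sigma^2ds
\le\E_\tau\Phi\Big(e^{\beta T}\Big(1+|V(T)|+\int_t^T\ell\,ds\Big)\Big).
\]
\end{lemma}

\begin{proof}
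Put $X(s)=e^{\beta s}\big(1+V(s)^++\int_t^s\ell\big)\ge1$ and
$\nu=e^{\beta s}I_{(V\ge0)}\sigma$. By the choice of $\lambda$,
\[
|\nu|^{1+\delta}=\big(X^{\lambda-1}\nu^2\big)^{\frac{1+\delta}2}X^{\frac{1-\delta}2}
\le X^{\lambda-1}\nu^2+X.
\]
Tanaka's formula gives $dV^+\ge I_{(V\ge0)}dV$. Hence
\[
dX\ge\beta\big(X-|\nu|^{1+\delta}\big)ds+\nu\,dW\ge-\beta X^{\lambda-1}\nu^2ds+\nu\,dW.
\]
By \eqref{Phi},
$d\Phi(X)\ge\Phi'(X)(X^{\lambda-1}\nu^2ds+\nu\,dW)\ge\nu^2ds+\Phi'(X)\nu\,dW$. Since
$\sup_s\Phi(X(s))$ is integrable, the claim follows by localization.
\end{proof}

Call $(Y,Z)$ {\it admissible}, with free term $\psi$ and {\it defect} $v$ (a field),
if it is an adapted solution of \eqref{linear} with $u=g(t,s,Y(s),Z(t,s))+v(t,s)$,
and the attached process \eqref{eta} satisfies
\begin{equation}\label{class}
Y^*\in\cE,\qquad\sup_{r\in[t,T]}|\eta(t,r)|\in\cE\quad\text{for a.e. }t.
\end{equation}
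The next estimate controls the size of two such pairs and their distance together.

\begin{proposition}\label{pro:joint}
Assume {\rm(H4.1)}. Let $(Y,Z)$ and $(\wt Y,\wt Z)$ be admissible, with defects
$v,\wt v$ and possibly different free terms. For $\eps\in(0,1)$, put
$S=|\eta|+|\wt\eta|+|\eta-\wt\eta|/\eps$. Suppose that $\Xi\in\cE$ satisfies
\[
1+S(t,T)+\int_t^T\Big(\alpha+\frac{|v|+|\wt v|}\eps\Big)ds\le\Xi
\quad\text{for a.e. }t.
\]
Then, for all $q\ge2$ and a.e.\ $t$, each of the quantities
\[
\Big\|\Phi\Big(\esssup_sS(s,s)\Big)\Big\|_q,\qquad
\Big\|\Phi\Big(\sup_rS(t,r)\Big)\Big\|_q,\qquad
\Big\|\int_t^T|Z(t,s)|^2ds\Big\|_q
\]
is at most $2nq\|\Phi(K_0\Xi)\|_q$, where $K_0$ depends only on $n,\beta,T$.
\end{proposition}

\begin{proof}
Fix $t$, and let $V$ run over the $6n$ real processes
\[
\pm\eta^i,\qquad\pm\wt\eta^i,\qquad\wt\eta^i+\frac{\eta^i-\wt\eta^i}\eps,\qquad
\eta^i+\frac{\wt\eta^i-\eta^i}\eps,
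\]
evaluated at $(t,\cdot)$. Then $|V|\le S(t,\cdot)\le4n\max_VV$. Each $V$ satisfies
$dV=-f\,ds+\sigma\,dW$ with
\begin{equation}\label{driftV}
f\le\ell+\beta|\sigma|^{1+\delta},\qquad
\ell:=\alpha+\frac{|v|+|\wt v|}\eps+\beta S(s,s).
\end{equation}
For the first two types this is \eqref{growth4}. For the third,
$Z^i=\eps\sigma+(1-\eps)\wt Z^i$, so \eqref{growth4} and \eqref{convex} give
\begin{align*}
\eps f&=g^i(Y,Z^i)+v^i-(1-\eps)\big(g^i(\wt Y,\wt Z^i)+\wt v^i\big)\\
&\le|v|+|\wt v|+\beta|Y-\wt Y|+\eps\big(\alpha+\beta|\wt Y|+\beta|\sigma|^{1+\delta}\big).
\end{align*}
The fourth type is symmetric to the third.

Put $k=16n\beta e^{\beta T}$, $K_0=8ne^{(\beta+k)T}$ and
$N=\esssup_se^{ks}S(s,s)$. Then $N\in\cE$ by \eqref{class}, and
$\int_t^TS(s,s)\,ds\le e^{-kt}N/k$. Inequality \eqref{driftV} is preserved when $V$
and $\ell$ are multiplied by a constant larger than $1$. Lemma \ref{lem:Phi},
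applied to $4ne^{kt}V$, therefore gives
\[
\Phi\big(4ne^{kt}V(\tau)^+\big)+\E_\tau\int_\tau^TI_{(V\ge0)}\sigma^2ds\le\E_\tau\Theta,
\qquad\Theta:=\Phi\big(\tfrac12K_0\Xi+\tfrac14N\big).
\]
Maximizing the first term over $V$, and summing the second over $V=\pm\eta^i$, we
obtain
\begin{equation}\label{Theta}
\Phi\big(e^{kt}S(t,\tau)\big)\le\E_\tau\Theta,\qquad
\E_\tau\int_\tau^T|Z|^2ds\le2n\,\E_\tau\Theta.
\end{equation}
Taking $\tau=t$ gives $\Phi(N)\le\sup_t\E_t\Theta$, so
$\|\Phi(N)\|_q\le2\|\Theta\|_q$ by Doob's inequality. By convexity and $\Phi(0)=0$,
\[
\|\Theta\|_q\le\tfrac12\|\Phi(K_0\Xi)\|_q+\tfrac14\|\Phi(N)\|_q
\le\tfrac12\|\Phi(K_0\Xi)\|_q+\tfrac12\|\Theta\|_q.
\]
These norms are finite, so $\|\Theta\|_q\le\|\Phi(K_0\Xi)\|_q$. The three bounds now
follow from \eqref{Theta}, Doob's inequality and \eqref{Garsia}.
\end{proof}

We next approximate $g$ by generators covered by Section 3, with an error bound
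that does not depend on $(y,z)$. For $m\ge1$, let $\alpha_m(t,s)=\alpha(t,s)$ if
$\int_t^s\alpha(t,r)\,dr\le m$, and $\alpha_m(t,s)=0$ otherwise. Then
\begin{equation}\label{alpham}
\int_t^T\alpha_m\,ds\le m,\qquad\int_t^T(\alpha-\alpha_m)\,ds\le(A-m)^+.
\end{equation}

\begin{lemma}\label{lem:cut}
Assume {\rm(H4.1)}, and define
\[
g^i_m(y,z^i)=\chi\,g^i(y,z^i),\qquad\chi=1\wedge\frac{\alpha_m+w}\alpha,\qquad
w=|y|+|z^i|^{1+\delta}.
\]
Then $|g^i_m-g^i|\le(1+\beta)(\alpha-\alpha_m)$, and $g_m$ satisfies {\rm(H3.2)} with
$n_0=n$.
\end{lemma}

\begin{proof}
Where $\chi<1$, we have $\alpha_m=0$ and $w<\alpha$, and so
$|g^i|\le(1+\beta)\alpha$. This proves the first claim. Also
$|g^i_m|\le\alpha_m+(1+\beta)w$. This gives the growth condition of (H3.2), with
$\alpha_m+1+\beta$ and $1+\beta$ in place of $\alpha$ and $\beta$.

To check \eqref{lip}, let $z,\bar z\in\R$ and $\rho=1+\sqrt{\alpha_m}+|z|+|\bar z|$.
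If $z\ne\bar z$, use \eqref{convex} with $\eps=|z-\bar z|/\rho$, $\bar x=\bar z$ and
$x=\bar z+(z-\bar z)/\eps$, noting that $|x|\le2\rho$. By \eqref{growth4} and
symmetry,
\begin{equation}\label{loclip}
|g^i(y,z)-g^i(y,\bar z)|\le2\big(\alpha+\beta|y|+4\beta\rho^2\big)|z-\bar z|/\rho.
\end{equation}
Let $\chi,w$ correspond to $(y,z)$, and $\bar\chi,\bar w$ to $(\bar y,\bar z)$. We
may assume that $\bar w\le w$. Since $\chi\alpha\le|y|+2\rho^2$,
\[
\chi\,|g^i(y,z)-g^i(\bar y,\bar z)|\le\beta|y-\bar y|+K(1+|y|)\rho|z-\bar z|.
\]
If $\chi\ne\bar\chi$, then $\bar\chi<1$, and so
\[
|\chi-\bar\chi|\,|g^i(\bar y,\bar z)|\le(1+\beta)(w-\bar w)
\le(1+\beta)\big(|y-\bar y|+2\rho|z-\bar z|\big).
\]
Adding the last two bounds gives \eqref{lip} for $g_m$, with $\phi(x)=K(1+x)$ and
without the last term.
\end{proof}

\begin{theorem}\label{th:unbounded}
Assume {\rm(H4.1)} and $\psi^*\in\cE$. Then \eqref{BSVIE} has exactly one adapted
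solution satisfying \eqref{class}. For this solution,
\begin{equation}\label{Zmoments}
\esssup_{t\in[0,T]}\E\Big(\int_t^T|Z(t,s)|^2ds\Big)^{p/2}<\infty
\qquad\text{for all }p\ge1.
\end{equation}
\end{theorem}

\begin{proof}
Put $\Xi_0=\psi^*+A\in\cE$. For two solutions, Proposition \ref{pro:joint} applies
with $\Xi=1+2\Xi_0$ and any $\eps$. Since $\Phi(x)\ge x$, it gives
$\|\sup_r|\eta(t,r)-\wt\eta(t,r)|\|_2\le K\eps$, with $K$ independent of $\eps$. Thus
$\eta=\wt\eta$, and so $Y=\wt Y$ and $Z=\wt Z$.

For existence, let $\psi_m=\psi I_{(|\psi|\le m)}$. By Lemma \ref{lem:cut} and
Theorem \ref{th:mixed}, the equation with data $(\psi_m,g_m)$ has a solution
$(Y_m,Z_m)$. Its drift $u_m$ lies in $\cD$, so $\eta_m$ is bounded. The pair is
therefore admissible for $g$, with defect $v_m=(g_m-g)(Y_m,Z_m)$. By
Lemma \ref{lem:cut} and \eqref{alpham},
\begin{equation}\label{errors}
|\psi(t)-\psi_m(t)|+\int_t^T|v_m|\,ds\le K\Xi_0I_{(\Xi_0>m)}.
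\end{equation}
Hence, for $l\ge m$, Proposition \ref{pro:joint} applies to $(Y_m,Z_m)$ and
$(Y_l,Z_l)$ with
\[
\Xi=1+2\Xi_0+K\eps^{-1}\Xi_0I_{(\Xi_0>m)}.
\]
Taking $\eps=\frac12$, we get, for each $q\ge2$ and uniformly in $m$ and $t$,
\begin{equation}\label{uniform}
\|\Phi(Y_m^*)\|_q+\Big\|\Phi\Big(\sup_r|\eta_m(t,r)|\Big)\Big\|_q
+\Big\|\int_t^T|Z_m|^2ds\Big\|_q\le K_q.
\end{equation}
Next put
$d_{m,l}=\|(Y_m-Y_l)^*\|_2+\esssup_t\|\sup_r|\eta_m(t,r)-\eta_l(t,r)|\|_2$. For each
fixed $\eps$, the same proposition and dominated convergence give
\[
\limsup_{m\to\infty}\,\sup_{l\ge m}d_{m,l}\le8n\eps\,\big\|\Phi\big(K_0(1+2\Xi_0)\big)\big\|_2.
\]
So $d_{m,l}\to0$. Since $|u_m|\le K(\alpha+|Y_m|+|Z_m|^2)$, It\^o's formula for
$|\eta_m-\eta_l|^2$ and \eqref{uniform} yield
\[
\E\int_t^T|Z_m-Z_l|^2ds\le d_{m,l}^2+2d_{m,l}\Big\|\int_t^T|u_m-u_l|\,ds\Big\|_2
\le d_{m,l}^2+Kd_{m,l}.
\]
Thus there are a progressively measurable $Y$ and a field $Z$ with
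$\|(Y_m-Y)^*\|_2\to0$ and $\esssup_t\E\int_t^T|Z_m-Z|^2ds\to0$.

By \eqref{growth4} and \eqref{loclip}, $g$ is continuous in $(y,z)$ and grows at
most quadratically. Vitali's convergence theorem and \eqref{errors} show that
$u_m(t,\cdot)\to g(t,\cdot,Y(\cdot),Z(t,\cdot))$ in $L^1([t,T]\times\Omega)$ for
a.e.\ $t$. Hence $(Y,Z)$ solves \eqref{BSVIE}, and $\eta_m(t,\cdot)\to\eta(t,\cdot)$
uniformly in probability. Fatou's lemma in \eqref{uniform} gives \eqref{class} and
\eqref{Zmoments}.
\end{proof}

\begin{remark}\label{rem:unbounded}
The differences $(\eta^i-(1-\eps)\wt\eta^i)/\eps$ come from the $\theta$-method of
Briand--Hu \cite{BH08}, developed further in \cite{FHT20,FH,FHT23,FWY}. That method
also yields stability theorems for BSDEs \cite{BH08,FHT26}. Lemma \ref{lem:Phi} is
a version of the estimates in \cite{FH} and \cite[Lemma 2.7 and Remark 2.8]{FWY};
our choice of $\Phi$ covers $\delta<1$ and $\delta=1$ in one computation. Doob's
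inequality is combined with an exponential weight in \cite{FWY} as well. The savings
here are that Lemma \ref{lem:cut} replaces the scalar existence theorems and the
Picard iteration, and that the maximum over $6n$ processes merges the a priori and
difference estimates.
\end{remark}

\section{Concluding Remarks}

The variants (H3.1)$'$ and (H4.1)$'$ of \cite{FWY} allow the opposite sign in
\eqref{growth} or \eqref{convex} for some components. As observed there, they
reduce to the cases above. Let $Q$ be the diagonal matrix with entry $-1$ at those
components and $1$ elsewhere, and replace $\psi$ and $g$ by $Q\psi$ and
$Qg(t,s,Qy,Qz)$.

Thus all three well-posedness theorems for BSVIEs in \cite{FWY} are recovered. We
have not revisited that paper's auxiliary theorem on BSDEs with one-sided growth, or
its results on super-quadratic generators.

\begin{thebibliography}{99}\small

\bibitem{BE} P. Briand and R. Elie, {\it A simple constructive approach to quadratic
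BSDEs with or without delay}, Stochastic Process. Appl. 123 (2013), 2921--2939.

\bibitem{BH06} P. Briand and Y. Hu, {\it BSDE with quadratic growth and unbounded
terminal value}, Probab. Theory Related Fields 136 (2006), 604--618.

\bibitem{BH08} P. Briand and Y. Hu, {\it Quadratic BSDEs with convex generators and
unbounded terminal conditions}, Probab. Theory Related Fields 141 (2008), 543--567.

\bibitem{FH} S. Fan and Y. Hu, {\it Well-posedness of scalar BSDEs with sub-quadratic
generators and related PDEs}, Stochastic Process. Appl. 131 (2021), 21--50.

\bibitem{FHT20} S. Fan, Y. Hu and S. Tang, {\it On the uniqueness of solutions to
quadratic BSDEs with non-convex generators and unbounded terminal conditions},
C. R. Math. 358 (2020); arXiv:1905.12675.

\bibitem{FHT23} S. Fan, Y. Hu and S. Tang, {\it Multi-dimensional backward stochastic
differential equations of diagonally quadratic generators: the general result},
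J. Differential Equations 368 (2023); arXiv:2007.04481.

\bibitem{FHT25} S. Fan, Y. Hu and S. Tang, {\it Multi-dimensional non-Markovian backward
stochastic differential equations of interactively quadratic generators},
Electron. J. Probab. (2025); arXiv:2410.08748.

\bibitem{FHT26} S. Fan, Y. Hu and S. Tang, {\it Systems of quadratic BSDEs with
unbounded terminal data}, arXiv:2611.29271.

\bibitem{FWY} S. Fan, T. Wang and J. Yong, {\it Multi-dimensional super-linear backward
stochastic Volterra integral equations}, arXiv:2211.04078. Statement numbers refer
to the version of November 2022.

\bibitem{FR} C. Frei and G. dos Reis, {\it A financial market with interacting
investors: does an equilibrium exist?}, Math. Financ. Econ. 4 (2011), 161--182.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{He} C. Hern\'andez, {\it On quadratic multidimensional type-I BSVIEs, infinite
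families of BSDEs and their applications}, arXiv:2111.11131.

\bibitem{HP} Y. Hu and S. Peng, {\it Solution of forward-backward stochastic
differential equations}, Probab. Theory Related Fields 103 (1995), 273--283.

\bibitem{HT} Y. Hu and S. Tang, {\it Multi-dimensional backward stochastic differential
equations of diagonally quadratic generators}, Stochastic Process. Appl. 126 (2016),
1066--1086.

\bibitem{JZ} J. Jackson and G. \v Zitkovi\'c, {\it Existence and uniqueness for
non-Markovian triangular quadratic BSDEs}, SIAM J. Control Optim. 60 (2022);
arXiv:2101.12302.

\bibitem{Ko} M. Kobylanski, {\it Backward stochastic differential equations and partial
differential equations with quadratic growth}, Ann. Probab. 28 (2000), 558--602.

\bibitem{Lin} J. Lin, {\it Adapted solution of a backward stochastic nonlinear Volterra
integral equation}, Stochastic Anal. Appl. 20 (2002), 165--183.

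\bibitem{PP} E. Pardoux and S. Peng, {\it Adapted solution of a backward stochastic
differential equation}, Systems Control Lett. 14 (1990), 55--61.

\bibitem{Te} R. Tevzadze, {\it Solvability of backward stochastic differential equations
with quadratic growth}, Stochastic Process. Appl. 118 (2008), 503--515.

\bibitem{WSY} H. Wang, J. Sun and J. Yong, {\it Recursive utility processes, dynamic
risk measures and quadratic backward stochastic Volterra integral equations},
Appl. Math. Optim. 84 (2021); arXiv:1810.10149.

\bibitem{XZ} H. Xing and G. \v Zitkovi\'c, {\it A class of globally solvable Markovian
quadratic BSDE systems and applications}, Ann. Probab. 46 (2018), 491--550.

\bibitem{Y97} J. Yong, {\it Finding adapted solutions of forward-backward stochastic
differential equations: method of continuation}, Probab. Theory Related Fields 107
(1997), 537--572.

\bibitem{Y08} J. Yong, {\it Well-posedness and regularity of backward stochastic
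Volterra integral equations}, Probab. Theory Related Fields 142 (2008), 21--77.

\end{thebibliography}

\end{document}
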